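\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Lipschitz Regularity of Homogenized Boundary Data\\ by Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen and Zhuge proved that, for periodic elliptic systems with oscillating Dirichlet data or first-order oscillating Neumann data, the homogenized boundary data lie in $W^{1,p}$ for all $p<\infty$. We give a short proof by $L^2$ methods, which covers both boundary conditions at once and involves no small divisors and no large-scale regularity theory. It also reaches the endpoint $p=\infty$. An example shows that the homogenized Dirichlet data need not be $C^1$.

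\medskip
\noindent{\it MSC2020:} 35B27, 35J57.

\medskip
\noindent{\it Keywords:} Homogenization; Boundary Layer Tails; Lipschitz Regularity.
\end{abstract}

\section{Introduction}

Let $\cL_\e=-\mathrm{div}(A(x/\e)\nabla)$, where $A=(a_{ij}^{\alpha\beta})$ is real, $1\le i,j\le d$, $1\le\alpha,\beta\le m$ and $d\ge2$. Repeated indices are summed. The hypotheses on $A$ are as follows.
\begin{itemize}
\item Ellipticity: for some $\lambda>0$ and all $\xi\in\R^{m\times d}$,
\begin{equation}\label{ell}
\lambda|\xi|^2\le a_{ij}^{\alpha\beta}\xi_i^\alpha\xi_j^\beta\le\lambda^{-1}|\xi|^2 .
\end{equation}
\item Periodicity and smoothness: with $\T^d=\R^d/\Z^d$,
\begin{equation}\label{per}
a_{ij}^{\alpha\beta}\in C^\infty(\T^d).
\end{equation}
\end{itemize}
Let $\Omega$ be a bounded, smooth, strictly convex domain with outward normal $n$, and put $T_{ij}=n_ie_j-n_je_i$. Given smooth functions $f(x,y)$ and $g_{ij}(x,y)$, periodic in $y$, consider the Dirichlet problem
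\begin{equation}\label{DP}
\cL_\e u_\e=0\ \text{ in }\Omega,\qquad u_\e=f(x,x/\e)\ \text{ on }\partial\Omega,
\end{equation}
and the Neumann problem
\begin{equation}\label{NP}
\cL_\e u_\e=0\ \text{ in }\Omega,\qquad
n\cdot A(x/\e)\nabla u_\e=T_{ij}\cdot\nabla_x\{g_{ij}(x,x/\e)\}\ \text{ on }\partial\Omega .
\end{equation}
As $\e\to0$, the solutions converge to a solution of the homogenized system $\mathrm{div}(\widehat A\nabla u_0)=0$, with a boundary condition of the form
\begin{equation}\label{hom}
u_0=\overline f\qquad\text{or}\qquad n\cdot\widehat A\nabla u_0=T_{ij}\cdot\nabla\overline g_{ij},
\end{equation}
respectively. This is due to G\'erard-Varet and Masmoudi \cite{GM12} for (\ref{DP}), and to Shen and Zhuge \cite{SZ18} for (\ref{NP}) with $d\ge 3$.

The first Sobolev estimates for $\overline f$ come from \cite{GM12} and from the work of Armstrong, Kuusi, Mourrat and Prange \cite{AKMP}. In \cite{SZ18} both $\overline f$ and $\overline g=(\overline g_{ij})$ were placed in $W^{1,p}(\partial\Omega)$ for $p<d-1$. Shen and Zhuge \cite{SZ20} then obtained every $p<\infty$. The purpose of this paper is to give a simpler proof of their two theorems. We prove them in the following stronger form, which allows $p=\infty$ and involves only one derivative of $A$.

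\begin{theorem}[Dirichlet Data]\label{thm-D}
Let $A$ satisfy (\ref{ell})--(\ref{per}), and let $\Omega$ be bounded, smooth and strictly convex. Then, for all $1<p\le\infty$,
\[
\norm{\overline f}_{W^{1,p}(\partial\Omega)}\le C\left(\int_{\T^d}\norm{f(\cdot,y)}^2_{C^1(\partial\Omega)}\,dy\right)^{1/2},
\]
with $C=C(d,m,\lambda,\norm{A}_{C^1(\T^d)},\Omega)$.
\end{theorem}

\begin{theorem}[Neumann Data]\label{thm-N}
Under the same hypotheses, for all $1<p\le\infty$,
\[
\norm{\overline g}_{W^{1,p}(\partial\Omega)}\le C\left(\int_{\T^d}\norm{g(\cdot,y)}^2_{C^1(\partial\Omega)}\,dy\right)^{1/2},
\]
with $C=C(d,m,\lambda,\norm{A}_{C^1(\T^d)},\Omega)$.
\end{theorem}

Theorem \ref{thm-D} cannot be improved to $\overline f\in C^1$; see Remark \ref{rem-sharp}. Convexity is used only to identify the homogenized data. These are given by explicit formulas at the points where $n(x)$ is Diophantine, meaning that $|(I-n\otimes n)\xi|\ge\varkappa|\xi|^{-2}$ for some $\varkappa>0$ and all $\xi\in\Z^d\setminus\{0\}$. Almost every point of $\partial\Omega$ has this property \cite{GM12}. The number $\varkappa$ will not appear in any estimate.

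Other continuity results are known for the Dirichlet problem. Aleksanyan \cite{Al} treated layered media, away from an exceptional set of normals. Feldman and Zhang \cite{FZ} obtained H\"older continuity of any order less than $1/d$ for general systems, by an analysis near rational directions. For nonlinear equations continuity can fail \cite{FK,FZ}. To our knowledge, the Lipschitz estimate for general $A$ is new.

Let us explain the method. Like \cite{SZ20}, we begin with the formulas for $\overline f$ and $\overline g$ from \cite{AKMP,SZ18}, recalled in Theorems \ref{formula-D} and \ref{formula-N}. They involve the gradient, on the boundary, of the solution of a half-space problem lifted to $\T^d\times\R_+$ as in \cite{GM11,GM12}. In suitable coordinates the lifted system is
\begin{equation}\label{lift}
D_n\cdot\big(A(\theta)D_nu-F\big)=0,\qquad D_n=\nabla_\theta-n\,\partial_t,
\end{equation}
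where $F$ vanishes for $t\ge1$ (and $A$ is to be replaced by its adjoint). Both theorems reduce to showing that $n\mapsto D_nu(\cdot,0)$ is Lipschitz with values in $L^2(\T^d)$.

The operator $D_n$ is affine in $n$, and $\partial_t$ commutes with the system. So if we differentiate in $n$ and test with a solution $z$ of the adjoint problem, we meet integrals of $w\,A^*D_nz$ and $z\,AD_nw$, where $w=\partial_tu$ is again a solution for $t>1$. The Cauchy--Schwarz inequality and the energy estimate do not bound these integrals. For the Laplacian, a mode with small tangential frequency $\rho$ has size $e^{-\rho t}$, and its $L^2$ norm is of order $\rho^{-1/2}$. However, its gradient has size $\rho e^{-\rho t}$, and the integral of the product is bounded. Lemma \ref{lem-key} shows that this balance persists for periodic coefficients.

That one lemma replaces the large-scale Lipschitz and Poisson kernel estimates \cite{AL,KLS,AS}, the weighted norm inequalities of \cite{SZ18}, the Diophantine decay estimates, and the interpolation between them, on which the proof in \cite{SZ20} rests. Besides the two formulas and the usual cell correctors, we need only the Lax--Milgram and Plancherel theorems, Hardy's inequality and the classical local $H^2$ estimate.

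Several of our devices are borrowed. The coordinates in (\ref{lift}) are used by Moskow \cite{Mos} to derive a cell problem for the boundary density. They are standard for pulsating waves, where one also regularizes and differentiates in the direction; see Morfe \cite{Mor}. Combining flux correctors with duality is the usual route to $L^2$ convergence rates; see \cite{Gr,Su,Sh}. The unknown $P$ in Lemma \ref{lem-const} is the conormal gradient of \cite{AAM}, and Lemma \ref{lem-key} is in the spirit of Dahlberg's bilinear estimate \cite{Da}. The passage from a strip to the boundary through second derivatives follows \cite{SZ20}.

Section 2 contains the whole argument, and Sections 3 and 4 apply it to the two formulas. Unless stated otherwise, $C$ depends only on $d$, $m$, $\lambda$ and $\norm{A}_{C^1(\T^d)}$.

\section{Regularity for half-space problems}

We view $a_{ij}$ as an $m\times m$ matrix. The adjoint $A^*$ is given by $a^*_{ij}=a_{ji}^T$ and satisfies the same hypotheses as $A$. Its correctors $\chi_k^*$ and flux correctors $\phi_{ij,k}$ are smooth, mean-zero, $m\times m$ matrix functions on $\T^d$ such that
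\begin{equation}\label{corr}
a^*_{jk}+a^*_{ji}\,\partial_i\chi^*_k-\widehat a^*_{jk}=\partial_i\phi_{ij,k},\qquad \phi_{ij,k}=-\phi_{ji,k}.
\end{equation}
Here $\widehat A^*$ is the adjoint of $\widehat A$, and $\widehat A$ satisfies the lower bound in (\ref{ell}); see \cite{Sh}. With the usual choice of $\phi$, elliptic regularity on $\T^d$ bounds $\chi^*$ and $\phi$ by $C$ in $L^\infty\cap H^2$.

Let $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ be the inner product and norm of $L^2(\T^d\times\R_+)$. We write $\norm{\cdot}_{S_r}$ and $\norm{\cdot}_\Gamma$ for the $L^2$ norms on $S_r=\T^d\times(0,r)$ and $\Gamma=\T^d\times\{0\}$. Let $\cH=\bigcap_kH^k(\T^d\times\R_+)$, for functions with any number of components. A field is an array $E=(E_1,\dots,E_d)$ of $\R^m$-valued functions. For $b\in\R^d$ we put $b\cdot E=b_jE_j$ and $(b\otimes v)_j=b_jv$. We fix a smooth function $\eta(t)$ with $\eta=1$ for $t\le1/2$ and $\eta=0$ for $t\ge1$.

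For $n\in\bS^{d-1}$ set
\[
D=D_n=\nabla_\theta-n\partial_t,\qquad \partial_n=n\cdot D=n\cdot\nabla_\theta-\partial_t,\qquad \nabla'=(I-n\otimes n)\nabla_\theta,
\]
so that $D=\nabla'+n\partial_n$. For $v\in\cH$ the integral of $D_jv$ equals $n_j\int_\Gamma v$. In particular,
\begin{equation}\label{trace}
\norm{v}_\Gamma^2=2\ip{\partial_nv}{v}.
\end{equation}
Hardy's inequality on the lines $t\mapsto(\theta-tn,t)$ gives, for every smooth $v$,
\begin{equation}\label{hardy}
\norm{(1+t)^{-1}v}\le\norm{v}_\Gamma+2\norm{\partial_nv}.
\end{equation}

We study the Dirichlet and Neumann problems
\begin{equation}\label{BVP}
\left\{
\begin{aligned}
&D\cdot(A(\theta)Du-F)=0&&\text{in }\T^d\times\R_+,\\
&u=0\quad\text{or}\quad n\cdot(ADu-F)=0&&\text{on }\Gamma .
\end{aligned}\right.
\end{equation}
One of the two boundary conditions is fixed for the rest of the section. By a \emph{finite-energy solution} we mean a solution that is smooth on $\T^d\times[0,\infty)$ and has $\norm{Du}<\infty$.

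\begin{theorem}\label{thm-main}
Let $n,\widetilde n\in\bS^{d-1}$, and let the fields $F,\widetilde F\in\cH$ vanish for $t\ge1$. Let $u$ and $\widetilde u$ be finite-energy solutions of (\ref{BVP}) with data $(n,F)$ and $(\widetilde n,\widetilde F)$. Then $\norm{D_nu}_\Gamma\le C\norm{F}_{H^1}$ and
\begin{equation}\label{main-est}
\norm{D_nu-D_{\widetilde n}\widetilde u}_\Gamma\le C|n-\widetilde n|\,\norm{F}_{H^1}+C\norm{F-\widetilde F}_{H^1}.
\end{equation}
\end{theorem}

To justify differentiation in $n$, we add a zero-order term. Let $\cV$ consist of the $\R^m$-valued functions in $\cH$, required to vanish on $\Gamma$ in the Dirichlet case. For $0<\tau<1$ put
\[
\bD v=(Dv,\tau v),\qquad B(v,\psi)=\ip{ADv}{D\psi}+\tau^2\ip{v}{\psi},
\]
and define $\widehat B$ in the same way with $\widehat A$ in place of $A$. Both $B(v,v)$ and $\widehat B(v,v)$ are at least $\lambda\norm{\bD v}^2$. Constants denoted by $C$ do not depend on $\tau$ or $n$. The first two lemmas are routine.

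\begin{lemma}\label{lem-exist}
For each $G\in\cH$ there is a unique $v\in\cV$ with $B(v,\psi)=\ip{G}{\bD\psi}$ for all $\psi\in\cV$. It satisfies $\norm{\bD v}\le C\norm{G}$ and $\norm{v}_{H^k}\le C_{k,\tau,A}\norm{G}_{H^k}$ for all $k$, uniformly in $n$.
\end{lemma}

\begin{proof}
Apply the Lax--Milgram theorem in the completion of $\cV$ for the norm $\norm{\bD\,\cdot}$, on which the trace is continuous by (\ref{trace}). Translations in $\theta$ preserve this space and commute with $\bD$. Hence difference quotients and induction give $\norm{\bD\partial_\theta^\alpha v}\le C_{\alpha,A}\norm{G}_{H^{|\alpha|}}$. Since $\tau>0$ and $\partial_t=n\cdot\nabla_\theta-\partial_n$, this controls all the derivatives $\partial_\theta^\alpha v$ and $\partial_\theta^\alpha\partial_tv$. The other derivatives are obtained from the equation, in which $\partial_t^2v$ has the uniformly invertible coefficient $n_in_ja_{ij}$.
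\end{proof}

\begin{lemma}\label{lem-local}
Let $v,\Phi,q$ be smooth on $\T^d\times[0,\infty)$ with $-D\cdot(ADv-\Phi)=q$. Suppose that $v=0$ on $\Gamma$ or that $n\cdot(ADv-\Phi)=0$ on $\Gamma$. Then, for $r\in\{1/2,1\}$,
\[
\norm{Dv}_\Gamma+\norm{D^2v}_{S_r}\le C\big(\norm{Dv}_{S_{2r}}+\norm{\Phi}_{S_{2r}}+\norm{D\Phi}_{S_{2r}}+\norm{q}_{S_{2r}}\big).
\]
\end{lemma}

\begin{proof}
For $\theta\in\T^d$ and $x\cdot n\le0$ write $v_\theta(x)=v(\theta+x,-x\cdot n)$. Then $\nabla v_\theta=(Dv)_\theta$, so $v_\theta$ solves a uniformly elliptic Dirichlet or Neumann problem with coefficients $A(\theta+x)$. Let $\Sigma_r=\{x:-r<x\cdot n<0,\ |x-(x\cdot n)n|<r\}$. The classical $H^2$ estimate at a flat boundary (see \cite[Chapter 4]{McL}) reads
\[
\norm{\nabla v_\theta}_{H^1(\Sigma_r)}\le C\big(\norm{\nabla v_\theta}_{L^2(\Sigma_{2r})}+\norm{\Phi_\theta}_{H^1(\Sigma_{2r})}+\norm{q_\theta}_{L^2(\Sigma_{2r})}\big).
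\]
The left side also controls the trace of $\nabla v_\theta$ in $L^2(\partial\Sigma_r)$. Square and integrate in $\theta$.
\end{proof}

Let $\Lambda$ be the Fourier multiplier in $\theta$ with symbol $(\tau^2+4\pi^2|(I-n\otimes n)\xi|^2)^{1/2}$, $\xi\in\Z^d$. Its real powers are symmetric, preserve $\cH$ and $\cV$, and commute with $D$. Moreover, $\norm{\bD v}^2=\norm{\Lambda v}^2+\norm{\partial_nv}^2$. We shall work with the norm
\[
\tn{v}^2=\norm{\bD v}^2+\norm{\Lambda^{1/2}v}^2+\norm{v}_\Gamma^2,
\]
applied componentwise. By (\ref{hardy}),
\begin{equation}\label{strip}
\norm{v}_{S_2}\le C\tn{v}.
\end{equation}
For constant coefficients, the energy estimate holds in this norm as well.

\begin{lemma}\label{lem-const}
Let $G\in\cH$, and let $\psi\in\cV$ satisfy $\widehat B(v,\psi)=\ip{\bD v}{G}$ for all $v\in\cV$. Then $\tn{\bD\psi}\le C\tn{G}$.
\end{lemma}

\begin{proof}
The choice $v=\Lambda^{2s}\psi$ gives $\norm{\Lambda^s\bD\psi}\le C\norm{\Lambda^sG}$ for every $s$. Write $G=(E,G_0)$ and put
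\[
J=\widehat A^*D\psi-E,\qquad P=(n\cdot J,\ \nabla'\psi,\ \tau\psi).
\]
The equation for $\psi$ is $D\cdot J=\tau(\tau\psi-G_0)$, and therefore
\[
\partial_nP=\big(-\nabla'\cdot J+\tau(\tau\psi-G_0),\ \nabla'\partial_n\psi,\ \tau\partial_n\psi\big).
\]
Each term on the right is $\nabla'$ or $\tau$ applied to a constant linear combination of components of $\bD\psi$ and $G$. By Plancherel's theorem,
\[
\norm{\Lambda^sP}+\norm{\Lambda^{s-1}\partial_nP}\le C\norm{\Lambda^sG}.
\]
For $s=1$ this bounds $\norm{\bD P}$. For $s=1/2$ it bounds $\norm{\Lambda^{1/2}P}$ and also, by (\ref{trace}),
\[
\norm{P}_\Gamma^2=2\ip{\Lambda^{-1/2}\partial_nP}{\Lambda^{1/2}P}\le C\norm{\Lambda^{1/2}G}^2.
\]
Thus $\tn{P}\le C\tn{G}$. Finally, $(n_in_j\widehat a^*_{ij})\partial_n\psi=n\cdot J+n\cdot E-n\cdot\widehat A^*\nabla'\psi$. So $\bD\psi$ is a linear combination of components of $P$ and $G$, with bounded constant coefficients.
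\end{proof}

The next lemma is the heart of the proof. It concerns solutions whose source lies in $S_1$.

\begin{lemma}\label{lem-key}
Suppose that $v\in\cV$ satisfies $|B(v,\psi)|\le K\norm{\bD\psi}_{S_1}$ for all $\psi\in\cV$. Then
\begin{equation}\label{key}
\tn{v}\le CK\qquad\text{and}\qquad|\ip{ADv}{E}|\le CK\tn{E}\quad\text{for all fields }E\in\cH .
\end{equation}
\end{lemma}

\begin{proof}
Taking $\psi=v$ gives $\norm{\bD v}\le CK$. We first show that
\begin{equation}\label{two-scale}
|\ip{(A-\widehat A)Dv}{E}|\le CK\tn{E}.
\end{equation}
Assume for the moment that $E=0$ on $S_1$. By (\ref{corr}) and the product rule,
\begin{align*}
\ip{(A-\widehat A)Dv}{E}
&=\ip{D_jv}{D_i(\phi_{ij,k}E_k)}-\ip{ADv}{D(\chi_k^*E_k)}\\
&\qquad+\ip{D_jv}{(a^*_{ji}\chi_k^*-\phi_{ij,k})D_iE_k}.
\end{align*}
The first term vanishes, by an integration by parts and the skew-symmetry of $\phi$. The second equals $\tau^2\ip{v}{\chi_k^*E_k}$, because the hypothesis gives $B(v,\chi_k^*E_k)=0$. So the sum is bounded by $C\norm{\bD v}\norm{\bD E}$. For general $E$, apply this to $(1-\eta(t/2))E$, and use the Cauchy--Schwarz inequality for $\eta(t/2)E$. The resulting bound is $CK(\norm{\bD E}+\norm{E}_{S_2})$, and (\ref{two-scale}) follows from (\ref{strip}).

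Now let $G\in\cH$, and let $\psi$ be as in Lemma \ref{lem-const}; it exists by Lemma \ref{lem-exist} for $\widehat A^*$. Then
\[
\ip{\bD v}{G}=\widehat B(v,\psi)=B(v,\psi)-\ip{(A-\widehat A)Dv}{D\psi}.
\]
By the hypothesis, (\ref{strip}) and (\ref{two-scale}), both terms are bounded by $CK\tn{\bD\psi}$. Hence
\begin{equation}\label{dual}
|\ip{\bD v}{G}|\le CK\tn{G}\qquad\text{for all }G\in\cH .
\end{equation}
We make three choices of $G$. The choice $G=(\widehat A^*E,0)$, together with (\ref{two-scale}), gives the second estimate in (\ref{key}). The choice $G=(n\otimes v,0)$, together with (\ref{trace}), gives $\norm{v}_\Gamma^2\le CK\tn{v}$. For $G=(\nabla'\Lambda^{-1}v,\tau\Lambda^{-1}v)$, Plancherel's theorem shows that $\tn{G}=\tn{v}$ and $\ip{\bD v}{G}=\norm{\Lambda^{1/2}v}^2$. Altogether $\tn{v}^2\le CK^2+CK\tn{v}$, which is the first estimate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
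{\bf Step 1: Differentiation in $n$.}
We first prove the theorem for the regularized problem. Fix $\tau$, and fix $F$ with $\norm{F}_{H^1}\le1$. From now on $u\in\cV$ denotes the solution of $B(u,\psi)=\ip{F}{D\psi}$. With $Q=ADu-F$, this means that
\begin{equation}\label{weak}
\ip{Q}{D\psi}+\tau^2\ip{u}{\psi}=0\qquad\text{for all }\psi\in\cV .
\end{equation}
Lemma \ref{lem-exist}, and Lemma \ref{lem-local} with $\Phi=F$ and $q=-\tau^2u$, give
\begin{equation}\label{basic}
\norm{\bD u}+\norm{Du}_\Gamma+\norm{D^2u}_{S_1}\le C.
\end{equation}

Let $\widetilde u$ and $\widetilde Q$ correspond to another unit vector $n+\delta$ and the same $F$. Since $D_{n+\delta}=D-\delta\,\partial_t$,
\[
B(\widetilde u-u,\psi)=\ip{A(\delta\otimes\partial_t\widetilde u)}{D\psi}+\ip{\delta\cdot\widetilde Q}{\partial_t\psi}.
\]
For $q\in\cH$ we have $\ip{q}{\partial_t\psi}=-\ip{q}{\partial_n\psi}-\ip{n\cdot\nabla_\theta q}{\psi}$. So, for fixed $\tau$, the right side has the form $\ip{G}{\bD\psi}$ with $G=O(|\delta|)$ in each $H^k$. By Lemma \ref{lem-exist}, $u$ depends continuously on $n$ in each $H^k$. Now let $n$ move along a great circle with unit velocity $\dot n$. Dividing by the increment of arc length and using Lemma \ref{lem-exist} again, we find that $u$ is differentiable in each $H^k$, and that its derivative $\dot u\in\cV$ satisfies
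\begin{equation}\label{udot}
B(\dot u,\psi)=\ip{A(\dot n\otimes\partial_tu)}{D\psi}+\ip{\dot n\cdot Q}{\partial_t\psi}.
\end{equation}
The derivative of $D_nu$ is $D\dot u-\dot n\otimes\partial_tu$. We will show that
\begin{equation}\label{goal}
\norm{\partial_tu}_\Gamma+\norm{D\dot u}_\Gamma\le C.
\end{equation}
The mean value inequality then gives (\ref{main-est}) for the regularized problem when $\widetilde F=F$. The case $\widetilde F\ne F$ follows by linearity and (\ref{basic}).

\medskip
{\bf Step 2: Estimate for $\partial_tu$.}
We modify $\partial_t$ in $S_1$ so that it becomes tangent to $\Gamma$. Put
\[
Y=\partial_t+\eta\,\partial_n=(1-\eta)\partial_t+\eta\,n\cdot\nabla_\theta,\qquad w=Yu.
\]
Then $Y$ maps $\cV$ into itself, and for $v,\psi\in\cH$,
\begin{equation}\label{Y}
\ip{Yv}{\psi}=\ip{v}{(\eta'-Y)\psi},\qquad YDv=DYv+\eta'\,n\otimes\partial_nv .
\end{equation}
In particular,
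\begin{equation}\label{YQ}
YQ=ADw+R,\qquad R=\eta\,(n\cdot\nabla A)Du+\eta'A(n\otimes\partial_nu)-YF.
\end{equation}
The field $R$ vanishes for $t\ge1$, and $\norm{R}\le C$. Using (\ref{Y}), and then (\ref{weak}) with the test function $Y\psi$, we obtain
\begin{align*}
B(w,\psi)&=\ip{YQ-R}{D\psi}+\tau^2\ip{Yu}{\psi}\\
&=\ip{\eta'Q-R}{D\psi}-\ip{\eta'\,n\cdot Q}{\partial_n\psi}+\tau^2\ip{\eta'u}{\psi}.
\end{align*}
By (\ref{basic}) this is bounded by $C\norm{\bD\psi}_{S_1}$. Lemma \ref{lem-key} now yields
\begin{equation}\label{w}
\tn{w}\le C,\qquad|\ip{ADw}{E}|\le C\tn{E}\quad\text{for all }E\in\cH .
\end{equation}
Consequently $\norm{\partial_tu}_\Gamma\le\norm{w}_\Gamma+\norm{Du}_\Gamma\le C$.

\medskip
{\bf Step 3: Estimate for $D\dot u$.}
Substitute $\partial_t=Y-\eta\partial_n$ in both terms of (\ref{udot}), and use (\ref{Y}) and (\ref{YQ}). The result is
\begin{equation}\label{udot2}
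B(\dot u,\psi)=\ip{A(\dot n\otimes w)+\Phi_1}{D\psi}+\ip{q_1-\dot n\cdot ADw}{\psi},
\end{equation}
where
\[
\Phi_1=-\eta\,\big[A(\dot n\otimes\partial_nu)+n\otimes(\dot n\cdot Q)\big],\qquad q_1=\dot n\cdot(\eta'Q-R).
\]
These two functions vanish for $t\ge1$, and $\norm{\Phi_1}+\norm{D\Phi_1}+\norm{q_1}\le C$ by (\ref{basic}).

Let $G\in C_0^\infty(S_1)$ with $\norm{G}\le1$, and let $z\in\cV$ solve the adjoint problem $B(\psi,z)=\ip{\bD\psi}{G}$ for all $\psi\in\cV$. Lemma \ref{lem-key}, for the coefficients $A^*$, gives
\begin{equation}\label{z}
\tn{z}\le C,\qquad|\ip{A^*Dz}{E}|\le C\tn{E}\quad\text{for all }E\in\cH .
\end{equation}
Taking $\psi=z$ in (\ref{udot2}), we get
\[
\ip{\bD\dot u}{G}=\ip{A^*Dz}{\dot n\otimes w}-\ip{ADw}{\dot n\otimes z}+\ip{\Phi_1}{Dz}+\ip{q_1}{z}.
\]
All four terms are bounded by $C$, in view of (\ref{w}), (\ref{z}) and (\ref{strip}). Hence $\norm{\bD\dot u}_{S_1}\le C$. By (\ref{udot2}), Lemma \ref{lem-local} applies to $\dot u$ with $r=1/2$ and
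\[
\Phi=A(\dot n\otimes w)+\Phi_1,\qquad q=q_1-\dot n\cdot ADw-\tau^2\dot u .
\]
Since $\norm{w}_{S_1}+\norm{Dw}\le C$, it gives $\norm{D\dot u}_\Gamma\le C$. This proves (\ref{goal}).

\medskip
{\bf Step 4: The limit $\tau\to0$.}
Let $u^0$ be a finite-energy solution of (\ref{BVP}). It remains to show that $\norm{D(u-u^0)}_\Gamma\to0$ as $\tau\to0$. We have $\ip{ADu^0-F}{D\psi}=0$ for all $\psi\in\cV$ with bounded support, and so for all $\psi\in\cV$. The functions $v_L=\eta(t/L)u^0$ belong to $\cV$, and (\ref{hardy}) implies that $\norm{D(u^0-v_L)}\to0$ as $L\to\infty$. Also,
\[
B(u-v_L,\psi)=\ip{AD(u^0-v_L)}{D\psi}-\tau^2\ip{v_L}{\psi}.
\]
The choice $\psi=u-v_L$ leads to
\[
\norm{D(u-u^0)}\le C\norm{D(u^0-v_L)}+C\tau\norm{v_L}.
\]
Letting $\tau\to0$ and then $L\to\infty$, we see that $\norm{D(u-u^0)}\to0$. To finish, apply Lemma \ref{lem-local} to $u-u^0$, with $\Phi=0$ and $q=-\tau^2u$, and note that $\norm{q}\le C\tau$.
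\end{proof}

\section{Regularity for Dirichlet problems}

We recall how $\overline f$ is identified. The cited papers write the lifted problems for the unknown $v^\sharp(\theta,t)=v(\theta-tn,t)$, with the help of an orthogonal matrix $M=(N,-n)$. The two formulations are equivalent, since $v^\sharp=v$ on $\Gamma$ and
\[
\begin{pmatrix}N^T\nabla_\theta\\ \partial_t\end{pmatrix}v^\sharp(\theta,t)=M^T(Dv)(\theta-tn,t).
\]
Let $h(n)=(h^{\alpha\beta})$ be the inverse of the matrix $n_in_j\widehat a^*_{ij}$. By ellipticity, $h$ and its Lipschitz constant on $\bS^{d-1}$ are bounded by $C$.

\begin{theorem}[\cite{GM12,AKMP}]\label{formula-D}
Let $x\in\partial\Omega$ have a Diophantine normal $n$. For $1\le k\le d$ the problem
\[
D\cdot A^*DV_{n,k}=0\ \text{ in }\T^d\times\R_+,\qquad V_{n,k}=-\chi_k^*\ \text{ on }\Gamma
\]
has a finite-energy solution with values in the $m\times m$ matrices, and
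\begin{equation}\label{fbar}
\overline f^\alpha(x)=h^{\beta\alpha}\int_{\T^d}\Big[\delta^{\gamma\beta}+n_k\,\partial_n\big(\chi_k^{*}+V_{n,k}\big)^{\gamma\beta}(\theta,0)\Big]\,n_in_ja_{ij}^{\gamma\nu}(\theta)\,f^\nu(x,\theta)\,d\theta .
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm-D}]
The columns of $V_{n,k}+\eta\chi_k^*$ are finite-energy solutions of the Dirichlet problem (\ref{BVP}) for $A^*$, with $F=A^*D_n(\eta\chi_k^*)$. This field vanishes for $t\ge1$. It is an affine function of $n$ whose coefficients are bounded by $C$ in $H^1$. By Theorem \ref{thm-main}, the map $n\mapsto D_n(\chi_k^*+V_{n,k})(\cdot,0)$ is bounded and Lipschitz with values in $L^2(\T^d)$. So (\ref{fbar}) takes the form $\overline f(x)=\int_{\T^d}\omega_{n(x)}(\theta)f(x,\theta)\,d\theta$, where
\begin{equation}\label{omega}
\norm{\omega_n}_{L^2(\T^d)}\le C,\qquad\norm{\omega_n-\omega_{\widetilde n}}_{L^2(\T^d)}\le C|n-\widetilde n| .
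\end{equation}
Let $x,\widetilde x\in\partial\Omega$ have Diophantine normals. Then $|\overline f(x)|\le C\norm{f(x,\cdot)}_{L^2(\T^d)}$ and
\begin{align*}
|\overline f(x)-\overline f(\widetilde x)|
&\le C|n(x)-n(\widetilde x)|\,\norm{f(x,\cdot)}_{L^2(\T^d)}+C\norm{f(x,\cdot)-f(\widetilde x,\cdot)}_{L^2(\T^d)}\\
&\le C_\Omega\,|x-\widetilde x|\left(\int_{\T^d}\norm{f(\cdot,y)}_{C^1(\partial\Omega)}^2\,dy\right)^{1/2}.
\end{align*}
Such points have full measure, so $\overline f$ agrees almost everywhere with a Lipschitz function obeying the same bounds. This is the case $p=\infty$, and the other cases follow from H\"older's inequality.
\end{proof}

\begin{remark}\label{rem-sharp}
The function $\overline f$ can have a corner. Let $d=2$, $m=1$ and
\[
\chi(\theta_1)=\frac{\sin2\pi\theta_1}{4\pi},\qquad a=\frac1{1+\chi'},\qquad A=\mathrm{diag}(a,1/a).
\]
Then $\chi_1^*=\chi$, $\chi_2^*=0$ and $\widehat A=I$. Let $n=(c,s)$ be Diophantine and close to $(1,0)$. Put $\beta=2\pi|s|(c+i|s|)$ and
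\[
Z_0=e^{2\pi i(\theta_1+ct)-2\pi|s|t},\qquad Z=e^{\beta\chi(\theta_1)}Z_0,\qquad W=\big(e^{\beta\chi(\theta_1+ct)}-1\big)Z_0 .
\]
Direct differentiation gives $aD_1Z=\beta Z$ and $D_2Z=-i\,\mathrm{sgn}(s)\beta Z$, so $D\cdot ADZ=0$. It also gives $|DW|+|D^2W|\le Cs^2e^{-2\pi|s|t}$. Since $Z-W=e^{2\pi i\theta_1}$ on $\Gamma$, the function $v=V_{n,1}+\frac1{4\pi}\mathrm{Im}(Z-W)$ solves the Dirichlet problem (\ref{BVP}) with $F=-\frac1{4\pi}AD\,\mathrm{Im}\,W$. Here $\norm{F}+\norm{DF}\le C|s|^{3/2}$. Testing with $\eta(t/L)v$ and letting $L\to\infty$, as in Step 4, gives $\norm{Dv}\le C\norm{F}$. Lemma \ref{lem-local} then gives $\norm{Dv}_\Gamma\le C|s|^{3/2}$. Inserting this in (\ref{fbar}), we find that
\[
\omega_n=1-\tfrac12|s|\sin2\pi\theta_1+O(|s|^{3/2})\qquad\text{in }L^2(\T^2).
\]
If $\Omega$ is the unit disk and $f(x,y)=\sin2\pi y_1$, it follows that $\overline f(x)=-\frac14|x_2|+O(|x_2|^{3/2})$ near the point $(1,0)$.
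\end{remark}

\section{Regularity for Neumann problems}

The formula for $\overline g$ is the following. For $d=2$ we take it as the definition of $\overline g$; this is the function estimated in \cite{SZ20}.

\begin{theorem}[\cite{SZ18}]\label{formula-N}
Let $x\in\partial\Omega$ have a Diophantine normal $n$. For $1\le k\le d$ the problem
\[
D\cdot A^*DU_{n,k}=0\ \text{ in }\T^d\times\R_+,\qquad n\cdot A^*DU_{n,k}=\tfrac12T_{ij}\cdot\nabla_\theta\phi_{ij,k}\ \text{ on }\Gamma
\]
has a finite-energy solution with values in the $m\times m$ matrices, and
\begin{equation}\label{gbar}
\overline g_{jk}^\gamma(x)=n_i\widehat a_{ji}^{\alpha\gamma}h^{\alpha\beta}\int_{\T^d}T_{\ell r}\cdot\Big[e_k\delta^{\nu\beta}+\nabla_\theta\big(\chi_k^*+U_{n,k}\big)^{\nu\beta}(\theta,0)\Big]\,g_{\ell r}^\nu(x,\theta)\,d\theta .
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm-N}]
Fix $k$ and put $F_j=-D_i(\eta\,\phi_{ij,k})$. The skew-symmetry of $\phi$ shows that $D\cdot F=0$ and that, on $\Gamma$,
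\[
n\cdot F=-n_j\partial_i\phi_{ij,k}=\tfrac12T_{ij}\cdot\nabla_\theta\phi_{ij,k}.
\]
So the columns of $U_{n,k}$ are finite-energy solutions of the Neumann problem (\ref{BVP}) for $A^*$. Again $F$ vanishes for $t\ge1$ and is affine in $n$, with coefficients bounded by $C$ in $H^1$. Since $T_{\ell r}\cdot n=0$, we have $T_{\ell r}\cdot\nabla_\theta U_{n,k}=T_{\ell r}\cdot D_nU_{n,k}$. Theorem \ref{thm-main} therefore shows that the kernel in (\ref{gbar}) satisfies (\ref{omega}). The argument that follows (\ref{omega}), with $g$ in place of $f$, completes the proof.
\end{proof}

\end{document}
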